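\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\height}{height}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The regularity of binomial edge ideals and induced linear forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} 05E40, 13D02, 05C38}
\thanks{\textit{Key words and phrases.} Binomial edge ideal, Castelnuovo-Mumford regularity, induced linear forest.}

\begin{abstract}
We prove an optimal quantitative form of the conjecture of Matsuda and Murai. If a graph $G$ has $n$ vertices and its induced linear forests have at most $\lambda$ vertices and at most $\ell$ edges, then the regularity of its binomial edge ideal is at most $(n+\lambda)/2$ and at most $(2n+\ell+1)/3$. These bounds are best possible for every $\lambda\geq 4$, every $\ell\geq 6$ and every admissible $n$. They come from a new combinatorial bound which implies the known bounds in terms of cliques and height. We also show that the regularity is at most $(\frac12+O(\frac1d))n$ for $d$-regular graphs, with an error term of the right order, and we determine all graphs attaining the bound given by the number of maximal cliques.
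\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

\noindent Let $K$ be a field, $G$ a finite simple graph on $[n]$, and $S=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$. The \textbf{binomial edge ideal} $J_G\subset S$, defined in \cite{HHHKR} and \cite{O}, has one generator $x_iy_j-x_jy_i$ for each edge $\{i,j\}$ of $G$. A survey of the work on its regularity can be found in \cite{JK}.

Matsuda and Murai \cite{MM} bounded $\reg(J_G)$ from below by means of induced paths and from above by $n$, and conjectured that only the path attains $n$. Saeedi Madani and Kiani \cite{SK} asked whether $\reg(J_G)\leq c(G)+1$, where $c(G)$ counts the maximal cliques. Kiani and Saeedi Madani \cite{KS0} verified each statement for several classes of graphs. Both are now theorems, by \cite{KS} and \cite{RSK}. Further general bounds were found in terms of the clique number \cite{ERT} and the height of $J_G$ \cite{L2}. The graphs for which the induced path bound meets the bound $c(G)+1$ were described in \cite{RSK2} in the chordal case and in \cite{EEH} in general. For a triangle-free graph with a Hamiltonian path, however, none of these upper bounds is better than $n-1$.

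In this paper, we show that the regularity falls below $n$ in proportion to the distance of $G$ from a path, and we find the exact rate. Section~\ref{Preliminaries} collects notation and the results we quote. In Section~\ref{Regularity}, we bound the regularity by the size of an ordered path system, and recover the bounds just mentioned. We deduce that if $\reg(J_G)=n-t$, then deleting at most $2t$ vertices from $G$ leaves at most $t+1$ disjoint paths. The resulting inequalities are optimal. Next, we prove that $\reg(S/J_G)\leq n-(m-n)/(\Delta+3)$ for a graph with $m$ edges and maximum degree $\Delta$. Finally, we characterize the graphs with $\reg(J_G)=c(G)+1$. They supply all our extremal examples.

\section{Preliminaries}\label{Preliminaries}

\noindent We write $N(v)$ for the set of neighbors of a vertex $v$ of $G$, and $N[v]=N(v)\cup\{v\}$. The induced subgraph on $W$ is $G[W]$, and the one on the complement of $W$ is $G-W$. The graph $G_v$ is obtained from $G$ by making $N(v)$ a clique. A vertex is \textbf{simplicial} if its neighbors form a clique, that is, if it lies in only one maximal clique. A \textbf{linear forest} is a disjoint union of paths, where a single vertex counts as a path. We denote by $\lambda(G)$ the largest number of vertices, and by $\ell(G)$ the largest number of edges, of an induced linear forest in $G$.

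Put $r(G)=\reg(S/J_G)$. Thus $\reg(J_G)=r(G)+1$ if $G$ has an edge. The function $r$ is additive over connected components, equals $k$ for a path with $k$ edges, and does not increase on passing to an induced subgraph \cite[Corollary~2.2]{MM}. Hence
\begin{equation}\label{lower}
\ell(G)\leq r(G).
\end{equation}

We grade $S$ by $\mathbb{Z}^n$, with $\deg x_i=\deg y_i=\mathbf{e}_i$. Betti numbers do not change under field extension, so we may assume that $K$ is infinite.

\begin{thm}\label{gin}
{\em (\cite[Theorem~2.1]{CDG}, see also \cite{CDG2})} The $\mathbb{Z}^n$-graded generic initial ideal of $J_G$ is generated by the monomials $x_iy_{i_1}\cdots y_{i_p}x_j$, where $i,i_1,\ldots,i_p,j$ is a path in $G$ and $p\geq 0$.
\end{thm}

The $\mathbb{Z}^n$-graded Betti numbers of $J_G$ are at most those of this monomial ideal. Its minimal generators are squarefree and come from induced paths, so they do not involve $y_v$ when $v$ is simplicial. Therefore
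\begin{equation}\label{vanish}
\Tor_i^S(S/J_G,K)_{\mathbf a}=0\quad\text{for all $i$, if $v$ is simplicial and $a_v\geq 2$.}
\end{equation}

Let $S'=S/(x_v,y_v)$. By \cite[Lemma~4.8]{O}, we have $J_G=J_{G_v}\cap (J_{G-v}+(x_v,y_v))$. (For simplicial $v$ this is trivial.) So, for each vertex $v$, there is an exact sequence
\begin{equation}\label{ohtani}
0\to S/J_G\to S/J_{G_v}\oplus S'/J_{G-v}\to S'/J_{G_v-v}\to 0.
\end{equation}
Since $r(G_v-v)\leq r(G_v)$, it gives
\begin{equation}\label{branch}
r(G)\leq\max\{r(G-v),\,r(G_v)+1\}.
\end{equation}

We shall also use multigraphs, whose vertices we call \textbf{nodes}. Two parallel edges count as a cycle. A multigraph with at least two edges is \textbf{nonseparable} if it is connected and has no loop and no cut node. By a theorem of Tutte \cite[Theorem~4.3.1]{Ox}, if $H$ is nonseparable with at least three edges and $v$ is an edge of $H$, then the deletion $H-v$ or the contraction $H/v$ is nonseparable.

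\section{Upper bounds for the Castelnuovo-Mumford regularity}\label{Regularity}

\noindent We begin with the known general bounds. Let $\omega(G)$ be the clique number of $G$, and let $\eta(G)$ be the largest size of a set of edges no two of which lie in a common clique. Clearly $\eta(G)\leq c(G)$.

\begin{thm}\label{known}
Let $G$ be a graph on $n$ vertices with at least one edge. \\
{\em (a)} \cite{KS} If $G$ is not a path, then $\reg(J_G)\leq n-1$. \\
{\em (b)} \cite{RSK,ERT,L2} $\reg(J_G)\leq 1+\min\{\eta(G),\ n-\omega(G)+1,\ \height J_G\}$.
\end{thm}

We have three main theorems. The case $t=0$ of the first is Theorem~\ref{known}(a).

\begin{thm}\label{main}
{\em (a)} Let $G$ be a graph on $n$ vertices with at least one edge, and write $\reg(J_G)=n-t$. Then $G$ has an induced linear forest with at least $n-2t$ vertices and at most $t+1$ components. Moreover,
$$\reg(J_G)\leq\frac{n+\lambda(G)}{2}\qquad\text{and}\qquad \ell(G)+1\leq \reg(J_G)\leq\frac{2n+\ell(G)+1}{3}.$$
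{\em (b)} For all integers $n,\lambda,s$ with $4\leq\lambda\leq s\leq (n+\lambda)/2$, there is a connected graph $G$ on $n$ vertices with $\lambda(G)=\lambda$ and $\reg(J_G)=s$. \\
{\em (c)} For all integers $n,\ell,s$ with $\ell\geq 6$ and $\ell+1\leq s\leq (2n+\ell+1)/3$, there is a connected graph $G$ on $n$ vertices with $\ell(G)=\ell$ and $\reg(J_G)=s$.
\end{thm}

In particular, this determines all triples $(n,\ell(G),\reg(J_G))$ with $\ell(G)\geq 6$.

\begin{thm}\label{main2}
{\em (a)} If $G$ has $n$ vertices, $m$ edges and maximum degree $\Delta$, then
$$\reg(S/J_G)\leq n-\frac{m-n}{\Delta+3}.$$
{\em (b)} If $G$ is $d$-regular, then $\reg(S/J_G)\leq\big(\frac12+\frac{5}{2d+6}\big)n$. If $d=3$, then $\reg(S/J_G)\leq\frac56n$. \\
{\em (c)} For each $d\geq 3$, there are arbitrarily large connected $d$-regular graphs with $\reg(S/J_G)\geq\big(\frac12+\frac1d\big)n-d-1$.
\end{thm}

Call an induced path of $G$ a \textbf{thread} if both its ends are simplicial in $G$ and each of its inner vertices lies in exactly two maximal cliques of $G$.

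\begin{thm}\label{main3}
Let $G$ be a graph without isolated vertices. If every maximal clique of $G$ contains an edge of some thread, then $\reg(J_G)=c(G)+1$. Otherwise, $\reg(J_G)\leq c(G)$.
\end{thm}

The next three subsections prepare the proofs, which are completed in the fourth.

\subsection{Ordered path systems}

All three main theorems use the following invariant.

\begin{defn}
An \textbf{ordered path system} in $G$ is a sequence $P_1,\ldots,P_k$ of vertex-disjoint induced paths, with $P_i$ directed from $s_i$ to $t_i$, such that for $i<j$ no edge of $G$ joins $P_i-t_i$ to $P_j-s_j$. We denote by $\rho(G)$ the largest total number of edges of such a system.
\end{defn}

Ordered families of induced paths, subject to a different condition, were used by LaClair \cite{L1} to bound the regularity from below. Ours give an upper bound.

\begin{thm}\label{rho}
For every graph $G$, we have $r(G)\leq\rho(G)$.
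\end{thm}

For the induction, we need a larger class of monomial ideals. Let $A$ and $X$ be disjoint sets of vertices of $G$. Put $z_i=y_i$ for $i\in A$, and $z_i=x_i$ for $i\in X$. To a path $Q:i,i_1,\ldots,i_p,j$ with $p\geq0$, $i\in A\cup X$ and $j\in X$, we attach the monomial $m_Q=z_iy_{i_1}\cdots y_{i_p}x_j$. Let $I(G,X,A)$ be the ideal generated by these monomials. The paths with no inner vertex in $A$ suffice to generate it. Set
$$r(G,A)=\max\{\reg(S/I(G,X,A)) : X\subseteq V(G)\setminus A\}.$$
By Theorem~\ref{gin}, we have $r(G)\leq r(G,\emptyset)$. For a vertex $v$, put $A_v=(A\cup N(v))\setminus\{v\}$.

\begin{lem}\label{step}
For every $v\in A$, at least one of the following holds: \\
{\em (i)} $r(G,A)\leq r(G-v,A\setminus\{v\})$; \\
{\em (ii)} $N(v)\not\subseteq A$ and $r(G,A)\leq r(G-v,A_v)+1$. \\
If $A=\emptyset$ and $V(G)\neq\emptyset$, then {\em (i)} or {\em (ii)} holds for some vertex $v$.
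\end{lem}

\begin{proof}
Choose a minimal set $X$ attaining $r(G,A)$, and let $I=I(G,X,A)$. If $X=\emptyset$, then $r(G,A)=0$ and (i) holds. So let $X\neq\emptyset$, and if $A=\emptyset$, choose any $v\in X$. Put $N=N(v)\setminus A$ and $X'=X\setminus(N\cup\{v\})$. We claim that $I:z_v$ equals
$$I'=(x_w:w\in N\cap X)+I(G-v,X',A_v).$$
For $w\in N\cap X$, we have $z_vx_w\in I$. A path of $G-v$ starting in $N$ can be prolonged by putting $v$ in front, and the remaining generators of $I'$ lie in $I$. Thus $z_vI'\subseteq I$.

As $I':z_v=I'$, it remains to show that $I\subseteq I'$. Let $m_Q$ be a generator of $I$, where $Q$ has no inner vertex in $A$. We may assume that $Q$ does not end at $v$, for otherwise $A=\emptyset$ and $Q$ can be reversed. So, if $v$ lies on $Q$, then it is followed by a vertex of $N$. If $Q$ misses $N$, then it misses $v$, and $m_Q$ is a generator of $I'$. If an end of $Q$ is in $N$, then this end is in $N\cap X$, and $m_Q\in I'$. In the remaining case, the last vertex of $Q$ in $N$ is an inner vertex. The part of $Q$ starting there misses $v$ and gives a generator of $I'$ dividing $m_Q$. This proves the claim.

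The variables $x_w$ with $w\in N$ do not occur in the generators of $I(G-v,X',A_v)$, so $\reg(S/I')\leq r(G-v,A_v)$. The exact sequence
$$0\to (S/I')(-1)\to S/I\to S/(I,z_v)\to0$$
now gives
\begin{equation}\label{colon}
r(G,A)\leq\max\{\reg(S/(I,z_v)),\ r(G-v,A_v)+1\}.
\end{equation}
Suppose that $v\in A$, and put $I''=I(G-v,X,A\setminus\{v\})$. If $N=\emptyset$, then $I=I''$ and (i) holds. If $N\neq\emptyset$, then (\ref{colon}) gives (i) or (ii), since $(I,y_v)=(I'',y_v)$.

Suppose that $A=\emptyset$, and put $I''=I(G,X\setminus\{v\},\emptyset)$. By the minimality of $X$, we have $\reg(S/I'')<r(G,A)$. In particular $I\neq I''$, so $v$ has a neighbor. Since $(I,x_v)=(I'',x_v)$, we get (ii) from (\ref{colon}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rho}]
We prove the following by induction on the number of vertices, the empty graph being trivial.

\emph{For every $A\subseteq V(G)$, there is an ordered path system in $G$ with at least $r(G,A)$ edges, in which vertices of $A$ occur only as initial vertices. If $A\neq\emptyset$, then $s_1$ can be taken to be any prescribed $v\in A$.}

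If $A=\emptyset$, let $v$ be the vertex given by Lemma~\ref{step}. In case (i), take a system for $(G-v,A\setminus\{v\})$ and put the one-vertex path $v$ in front of it.

In case (ii), choose $w\in N(v)\setminus A$, and take a system $P_1,\ldots,P_k$ for $(G-v,A_v)$ with $s_1=w$. Prolong $P_1$ by putting $v$ before $w$. All neighbors of $v$ are in $A_v$, so those which occur in the system are among $w,s_2,\ldots,s_k$. Hence the new first path is induced, and $v$ has no neighbor in $P_j-s_j$ for $j>1$. We have obtained an ordered path system with one more edge. As $w\notin A$, vertices of $A$ still occur only as initial vertices.

The theorem is the case $A=\emptyset$.
\end{proof}

List the directed edges of an ordered path system as $(v_1,w_1),(v_2,w_2),\ldots$, first along $P_1$, then along $P_2$, and so on. By the definition,
\begin{equation}\label{star}
w_j\notin N[v_i]\quad\text{for all } i<j.
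\end{equation}
In particular, no clique contains two edges of the system. Part (a) of the next result shows that Theorem~\ref{rho} contains Theorem~\ref{known}(b).

\begin{prop}\label{compare}
Let $G$ be a graph on $n$ vertices with at least one edge. \\
{\em (a)} $\rho(G)\leq\min\{\eta(G),\ n-\omega(G)+1,\ \height J_G\}$. \\
{\em (b)} If $\rho(G)\geq n-1-t$, then $G$ has an induced linear forest with at least $n-2t$ vertices and at most $t+1$ components.
\end{prop}

\begin{proof}
Take a system $P_1,\ldots,P_k$ with $\rho=\rho(G)$ edges and no one-vertex path.

(a) We have just seen that $\rho\leq\eta(G)$. Let $C$ be a largest clique. If no $v_i$ is in $C$, then $\rho\leq n-|C|$. If $v_i$ is the first one in $C$, then by (\ref{star}) the vertices $v_1,\ldots,v_{i-1},w_{i+1},\ldots,w_\rho$ are distinct and lie outside $C$, so $\rho-1\leq n-|C|$. Finally, if we label the vertices consecutively along the paths, then the $\rho$ binomials of the system have pairwise coprime lexicographic leading terms. So they form a regular sequence in $J_G$.

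(b) The system has $\rho+k\leq n$ vertices, so $k\leq t+1$. Remove $t_1,\ldots,t_{k-1}$ and $s_2,\ldots,s_k$ from it. What remains of each $P_i$ is empty or an induced path, and no edge of $G$ joins two of these remainders. Together they have $\rho+k-2(k-1)\geq n-2t$ vertices.
\end{proof}

\begin{rem}
Sequences satisfying (\ref{star}) are familiar from Grundy domination and zero forcing \cite{B}. What matters in (b) is that the paths are traversed one after another. For example, let $G$ be the ladder with $n=4k$ vertices. The $n-2$ edges of its two rails, listed alternately, satisfy (\ref{star}), and Theorem~\ref{known} gives only $\reg(J_G)\leq n-1$. But $G$ has $k$ disjoint $4$-cycles, so $\lambda(G)\leq 3n/4$, and (b) gives $\reg(J_G)\leq\rho(G)+1\leq 7n/8$.
\end{rem}

\subsection{Graphs of bounded degree}

Here we control the recursions by weights. The first argument is modeled on the one used by Kleitman and West \cite{KW} for spanning trees with many leaves.

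\begin{prop}\label{cubic}
If $G$ has $n$ vertices, $b$ of which have degree $3$ and none of which has larger degree, then $r(G)\leq n-b/6$.
\end{prop}

\begin{proof}
Consider sets $A\subseteq V(G)$ such that each $a\in A$ has $o(a)\leq 2$ neighbors outside $A$. Give weight $3$ to the vertices of $A$, weight $5$ to the other vertices of degree $3$, and weight $6$ to the rest. Let $\Psi$ be the total weight. We show by induction on $n$ that $6r(G,A)\leq\Psi$, and that $6r(G,A)\leq\Psi-1$ if $o(a)\neq1$ for some $a\in A$. The case $A=\emptyset$ gives the result.

Apply Lemma~\ref{step}, choosing $v\in A$ with $o(v)\neq1$ if there is one. Both new pairs satisfy our assumptions. In case (i), $\Psi$ drops by at least $1$, which suffices. In case (ii), each vertex that joins $A$ loses weight at least $2$. So $\Psi$ drops by at least $7$ if $A=\emptyset$ or $o(v)=2$, which again suffices.

There remains case (ii) with $A\neq\emptyset$ and $o(a)=1$ for all $a\in A$. Let $u$ be the neighbor of $v$ outside $A$. If $u$ has degree at most $2$, then $\Psi$ drops by $6$. Otherwise it drops by $5$, and either $u$ has two neighbors in $G-v$ outside $A_v$, or $u$ has a neighbor in $A\setminus\{v\}$, which then has no neighbor in $G-v$ outside $A_v$. In both cases the stronger inequality holds for $(G-v,A_v)$. Hence $6r(G,A)\leq\Psi$.
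\end{proof}

\begin{prop}\label{degree}
If $G$ has $n$ vertices, $m$ edges and maximum degree $\Delta$, and $q=\Delta+3$, then $r(G)\leq n-(m-n)/q$.
\end{prop}

\begin{proof}
A \emph{state} is a pair $(U,D)$ of disjoint sets of vertices. Let $A$ be the set of vertices outside $U\cup D$ with a neighbor in $U$, and let $O$ be the set of vertices outside $U\cup D\cup A$. Let $\kappa$ be the number of components of $G[U]$. Each of these components, together with its neighbors in $A$, is called a \emph{cell}. Let $G(U,D)$ be obtained from $G-D$ by making every cell a clique. For $v\in A\cup O$, we have
\begin{equation}\label{moves}
G(U,D)-v=G(U,D\cup\{v\}),\qquad G(U,D)_v=G(U\cup\{v\},D).
\end{equation}
Below, neighbors and degrees $d(\cdot)$ refer to $G-D$. For $z\in O$, put $g(z)=q+2-d(z)$, so that $g(z)\geq5$. For $v\in A\cup O$, let $h(v)$ be the number of cells containing $v$, and put
$$o(v)=|N(v)\cap O|,\qquad \sigma(v)=\sum_{z\in N(v)\cap O}g(z).$$
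Define
$$\Phi=2q(|U|+\kappa)+q|A|+\sum_{z\in O}(q+g(z)),\qquad \varepsilon=\Phi-2q\big(|U|+r(G(U,D))\big).$$
We claim that $\varepsilon\geq0$ in every state. This proves the proposition, since $\Phi=(2q+2)n-2m$ in the state $(\emptyset,\emptyset)$.

Moving a vertex $v$ to $D$ or to $U$ lowers $\Phi$ by the following amount, which we call the \emph{gain} of the move:
$$\begin{array}{c|cc}
 & \text{to } D & \text{to } U\\ \hline
v\in A & q-o(v) & \sigma(v)+(2h(v)-3)q\\
v\in O & q+g(v)-o(v) & \sigma(v)+g(v)-3q
\end{array}$$
By (\ref{branch}) and (\ref{moves}), for each $v\in A\cup O$, at least one of these two moves satisfies
\begin{equation}\label{slack}
\varepsilon(\text{old state})\geq\text{gain}+\varepsilon(\text{new state}).
\end{equation}

Suppose that the claim fails, and fix a state $(U,D)$ with $\varepsilon<0$ and $|U\cup D|$ as large as possible. In every state with more vertices in $U\cup D$, we have $\varepsilon\geq0$, and so by (\ref{slack})
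\begin{equation}\label{overlap}
\varepsilon\geq q-o(b)\quad\text{for each $b\in A$ with $h(b)\geq2$.}
\end{equation}
Moves to $D$ have positive gain. Hence, in the fixed state, the right-hand side of (\ref{slack}) is negative for every move to $U$. We draw consequences from this.

\emph{Step 1.} For $a\in A$, the table gives $h(a)=1$ and $\sigma(a)<q$. So the cells are disjoint. Suppose that $a,b\in A$ are adjacent and lie in different cells, say with $o(a)\geq o(b)$. After $a$ is moved to $U$, the vertex $b$ lies in two cells. By (\ref{overlap}), the right-hand side of (\ref{slack}) is then at least $\sigma(a)-q+q-o(b)\geq0$, which is impossible. Thus no edge joins two different cells.

\emph{Step 2.} For $u\in O$, let $k(u)$ be the smaller of $2$ and the number of cells containing a neighbor of $u$. We show that
\begin{equation}\label{local}
d(u)g(u)-\sigma(u)\geq d(u)-2+qk(u).
\end{equation}
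Write $d=d(u)$ and $k=k(u)$, and choose neighbors $a_1,\ldots,a_k\in A$ of $u$ in different cells. From $g(u)+5(o(a_i)-1)\leq\sigma(a_i)<q$, we get
\begin{equation}\label{few}
0\leq 5(o(a_i)-1)<d-2.
\end{equation}
If $d\leq1$, then $k=0$ by (\ref{few}), and $\sigma(u)\leq d\,g(u)$, so (\ref{local}) holds.

Let $d\geq2$, and move $u$ to $U$. Then each $a_i$ lies in two cells, and $o(a_i)$ has dropped by at least $1$. If $k=2$, then $a_2$ still lies in two cells after either move of $a_1$, because the old cell of $a_2$ does not contain $a_1$. Thus (\ref{overlap}), preceded by (\ref{slack}) for $a_1$ when $k=2$, shows that the state $(U\cup\{u\},D)$ has $\varepsilon\geq\sum_{i=1}^k(q-o(a_i)+1)$. Here $o(a_i)$ is computed in the fixed state. By (\ref{few}), this sum is at least $qk-(d-2)$. Therefore $\sigma(u)+g(u)-3q+qk-(d-2)<0$, that is,
$$\sigma(u)<2q+2(d-2)-qk.$$
On the other hand, $d\,g(u)=2q+(d-2)(q-d)\geq 2q+3(d-2)$. This proves (\ref{local}).

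\emph{Step 3.} The neighbors of a vertex of $O$ lie in $A\cup O$. So $\sum_{u\in O}d(u)g(u)=\sum_{v\in A\cup O}\sigma(v)$, and Steps 1 and 2 give
\begin{equation}\label{count}
q|A|\geq\sum_{a\in A}\sigma(a)\geq\sum_{u\in O}\big(d(u)-2+qk(u)\big).
\end{equation}
Take an ordered path system in $G(U,D)$, and let $e_i$ be the number of its edges with exactly $i$ ends in $O$. By Step 1, an edge missing $O$ lies in a cell. As cells are cliques, $e_0\leq\kappa$. Clearly $e_1+2e_2\leq2|O|$. Two neighbors of a vertex on an induced path cannot lie in the same cell, so $e_1\leq\sum_{u\in O}k(u)$. By Theorem~\ref{rho} and (\ref{count}),
$$2q\,r(G(U,D))\leq 2q\kappa+\sum_{u\in O}\big(2q+qk(u)\big)\leq 2q\kappa+q|A|+\sum_{u\in O}\big(q+g(u)\big).$$
This says that $\varepsilon\geq0$, a contradiction.
\end{proof}

\subsection{Line graphs of multigraphs}

We now turn to lower bounds. A \textbf{pointed multigraph} is a multigraph $H$ with a distinguished node $\infty$ carrying no loop, such that no other node is isolated. The other nodes are called \textbf{ordinary}, and an edge is \textbf{inner} if it is not incident with $\infty$. Let $L(H)$ be the graph whose vertices are the edges of $H$, two of them being adjacent if they share an ordinary node.

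\begin{prop}\label{line}
Let $H$ be a pointed multigraph without loops and with $c\geq1$ ordinary nodes. If every node lies on a cycle through $\infty$, then $r(L(H))=c$.
\end{prop}

\begin{proof}
The edges of $L(H)$ are covered by $c$ cliques, so $r(L(H))\leq c$ by Theorem~\ref{rho}. For the other inequality, we show that a certain Betti number satisfies a deletion-contraction rule like that of Crapo's beta invariant \cite{Cr}.

For the moment, let $H$ be any pointed multigraph with $c$ ordinary nodes. Let $\mathbf a$ be the vector with entry $2$ at the inner edges and $1$ at the other edges, and put
$$T_j(H)=\Tor^S_{|\mathbf a|-j}(S/J_{L(H)},K)_{\mathbf a}.$$
We claim that $T_j(H)=0$ for $j\neq c$, and use induction on the number of inner edges.

If there are none, then $L(H)$ is a disjoint union of $c$ complete graphs. By the Eagon--Northcott resolution, the Betti numbers of $S/J_{K_s}$ in degree $(1,\ldots,1)$ are $s-1$ in homological degree $s-1$, and zero elsewhere. Taking tensor products proves the claim in this case.

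Let $v$ be an inner edge. If $v$ is a loop or has an end of degree one, then $v$ is simplicial in $L(H)$, and all $T_j(H)$ vanish by (\ref{vanish}). Otherwise, $H-v$ and $H/v$ are pointed multigraphs with $c$ and $c-1$ ordinary nodes, and
$$L(H)-v=L(H-v),\qquad L(H)_v-v=L(H/v).$$
Consider the long exact sequence of (\ref{ohtani}) in degree $\mathbf a$. The terms coming from $L(H)_v$ vanish by (\ref{vanish}). For the two quotients $M$ of $S'$, the Koszul complex on $x_v,y_v$ gives $\Tor^S_i(M,K)_{\mathbf a}\cong\Tor^{S'}_{i-2}(M,K)_{\mathbf a-2\mathbf e_v}$. We obtain the exact sequence
$$T_{j-1}(H-v)\to T_{j-1}(H/v)\to T_j(H)\to T_j(H-v)\to T_j(H/v).$$
By induction, this proves the claim. It also shows that
\begin{equation}\label{delcon}
\dim T_c(H)=\dim T_c(H-v)+\dim T_{c-1}(H/v).
\end{equation}

Next, we show by the same induction that $T_c(H)\neq0$ if $H$ is nonseparable. If there is no inner edge, then $c=1$ and $L(H)=K_s$ with $s\geq2$, so $\dim T_1(H)=s-1>0$. If $v$ is an inner edge, then $H$ has at least three edges, no loop and no node of degree one, so (\ref{delcon}) applies. By Tutte's theorem, one of its two summands is positive. Thus $r(L(H))\geq c$ for nonseparable $H$.

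Finally, let $H$ be as in the statement. Each component of $H-\infty$, together with $\infty$, induces a nonseparable pointed multigraph $H_i$, and $L(H)$ is the disjoint union of the graphs $L(H_i)$. The result follows by additivity.
\end{proof}

\subsection{Proof of the main theorems}

We start with Theorem~\ref{main3}, since it provides the examples for Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{main3}]
Put $c=c(G)$. By Theorem~\ref{rho}, we have $r(G)\leq c$. Let $W$ be the set of vertices lying in at most two maximal cliques. Form a multigraph $H$ whose nodes are $\infty$ and the maximal cliques of $G$, and whose edge set is $W$. A vertex lying in two maximal cliques joins these two nodes, and a vertex lying in only one joins that node to $\infty$.

The edges of a cycle of $H$ through $\infty$, read in order, form a thread. Conversely, a thread gives such a cycle, whose other nodes are the maximal cliques containing its edges. So the condition of the theorem says that every node of $H$ lies on a cycle through $\infty$. If it holds, then $H$ is a pointed multigraph with $L(H)=G[W]$, and $r(G)\geq c$ by Proposition~\ref{line}.

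Conversely, suppose that $r(G)=c$. Let $G'$ be an induced subgraph with $r(G')=c$, and let $v\in V(G')\setminus W$. The edges of $G'_v$ are covered by $N_{G'}[v]$ and the traces of the at most $c-3$ maximal cliques of $G$ missing $v$. So $r(G'_v)\leq c-2$, and (\ref{branch}) gives $r(G'-v)=c$. Repeating this, we get $r(G[W])=c$.

By Theorem~\ref{rho}, $G[W]$ has an ordered path system with edges $(v_1,w_1),\ldots,(v_c,w_c)$. Choose a maximal clique $F_i$ of $G$ containing $v_i$ and $w_i$. By (\ref{star}), we have $v_i\notin F_j$ and $w_j\notin F_i$ for $i<j$. Hence $F_1,\ldots,F_c$ are all the maximal cliques. Moreover, in $H$, the edge $v_i$ joins $F_i$ to $\infty$ or to a clique of smaller index, and $w_i$ joins $F_i$ to $\infty$ or to a clique of larger index. Starting at $F_i$ and following the edges $v_j$, or the edges $w_j$, we obtain two paths to $\infty$. They begin with different edges and have no inner node in common, so they form a cycle through $F_i$ and $\infty$.
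\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) By Theorem~\ref{rho}, we have $\rho(G)\geq n-1-t$, so Proposition~\ref{compare}(b) gives the required linear forest. It shows that $\lambda(G)\geq n-2t$ and $\ell(G)\geq n-3t-1$, which are the two upper bounds. The lower bound is (\ref{lower}).

For (b) and (c), we use one construction, depending on nonnegative integers $a,b,e,e',z$ with $a+b\geq1$. Take disjoint cliques
$$C=\{p_0,\ldots,p_{a+b}\}\cup Z\qquad\text{and}\qquad C'=\{p'_0,\ldots,p'_{a+b}\},$$
where $Z$ consists of $z$ further vertices. Join $p_i$ to $p'_i$ by a path of length two for $1\leq i\leq a$, and by an edge for $a<i\leq a+b$. Attach pendant paths of lengths $e$ and $e'$ at $p_0$ and $p'_0$, respectively. The resulting graph $G$ is connected and has $2+2a+b+e+e'$ maximal cliques. For each $i\geq1$, the path which runs along the first pendant path to $p_0$, then through $p_i$ and $p'_i$ to $p'_0$, and then along the second pendant path, is a thread. Every maximal clique contains an edge of one of these threads. So, by Theorem~\ref{main3},
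$$|V(G)|=2+3a+2b+e+e'+z,\qquad \reg(J_G)=3+2a+b+e+e'.$$
Note that an induced linear forest has at most two vertices in each of $C$ and $C'$.

(b) Take $a=e'=0$, $b=s-\lambda+1$, $e=\lambda-4$ and $z=n+\lambda-2s$. Then $G$ has $n$ vertices and $\reg(J_G)=s$. Also $\lambda(G)\leq e+4=\lambda$, and each of the threads above has $\lambda$ vertices.

(c) Put $j=s-\ell-1$, and write $j=2(a-1)+b$ with $a\geq1$ and $b\in\{0,1\}$. Take $e=\ell-5$, $e'=1$ and $z=n-\ell-1-\lceil 3j/2\rceil$. The assumption $3s\leq2n+\ell+1$ means that $z\geq0$. Then $G$ has $n$ vertices and $\reg(J_G)=s$. Each vertex of $C$ has at most one neighbor outside $C$, so at most three edges of an induced linear forest meet $C$. The same holds for $C'$, and only $e-1$ edges of $G$ miss $C\cup C'$. Thus $\ell(G)\leq e+5=\ell$, and the thread above through $p_1$ has $\ell$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
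Part (a) is Proposition~\ref{degree}. Part (b) follows by putting $m=dn/2$, and from Proposition~\ref{cubic}.

For (c), let $H_0$ be a $2$-connected $d$-regular graph with $N$ nodes, where $N$ may be arbitrarily large. Subdivide every edge once, and let $G$ be the line graph of the result. Then $G$ is connected and $d$-regular, with $n=dN$ vertices. Call one node of $H_0$ by the name $\infty$, and let $H$ be obtained from $H_0$ by subdividing only the inner edges. Then $H$ is nonseparable and has $N-1+dN/2-d$ ordinary nodes. Moreover, $L(H)$ is obtained from $G$ by deleting the $d$ vertices that correspond to edges at $\infty$. By Proposition~\ref{line}, we get $r(G)\geq(\frac12+\frac1d)n-d-1$.
\end{proof}

\begin{rem}
Two points remain open here. We have not determined the triples $(n,\ell(G),\reg(J_G))$ with $\ell(G)\leq5$. Also, Theorem~\ref{main2} gives the best coefficient of $n$ for cubic graphs, but for $d\geq4$ it only places that coefficient between $\frac12+\frac1d$ and $\frac12+\frac5{2d+6}$. We expect the first value to be the true one.
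\end{rem}

\end{document}
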